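\documentclass[letterpaper,10pt]{article}

\usepackage{amssymb}
\usepackage{amsmath}

\newcommand{\dd}{\mathrm{d}}
\newcommand{\im}{\mathrm{Im}\,}
\newcommand{\re}{\mathrm{Re}\,}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cC}{\mathcal{C}}

\title{Unbounded Violation of the Time Times Temperature Bound by Asymptotically Flat Black Holes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}

Hod's bound requires a black hole of temperature $T$ to have a quasinormal mode with damping rate at most $\pi T/\hbar$. In the known exactly solvable counterexamples only the numerical coefficient fails. We show that the proportionality to $T$ fails too. In one fixed four-dimensional Einstein-Maxwell-scalar theory we give an explicit family of asymptotically flat black holes, with $T \to 0$, that obey the dominant and strong energy conditions. We prove that every quasinormal frequency of their coupled gravitational, electromagnetic, and scalar perturbations, for every multipole, satisfies $\im \omega \leq - c\, T^{3/4}$. Hence the product of relaxation time and temperature has no positive lower bound, not even one that depends on the theory.

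\end{abstract}

\section{Introduction}
\label{s1}

A perturbed black hole rings down through damped oscillations $e^{-i\omega t}$, its quasinormal modes (QNM) \cite{Berti}. Let $\omega_I$ be the infimum of $-\im\omega$ over all its quasinormal frequencies (QNF), so that $\tau = 1/\omega_I$ is the longest decay time. From thermodynamics and information theory Hod proposed that $\tau \geq \hbar/\pi T$ \cite{Hod1}, the Time Times Temperature (TTT) bound. For a horizon with surface gravity $\kappa$ and temperature $T_H = \hbar\kappa/2\pi$ it reads, in the notation of Ref.\ \cite{LO},
\begin{equation} \label{Hod}
 \mathbb{H} = \frac{\hbar\omega_I}{\pi T_H} = \frac{2\omega_I}{\kappa} \leq 1 .
\end{equation}
Kerr black holes saturate it in the extreme limit \cite{Hod2}, and it is now tested with gravitational wave data \cite{Wang}. The closest earlier results on its failure are the following.

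\begin{enumerate}

\item From exact spectra L\'opez-Ortega \cite{LO} found $\mathbb{H} = 4$ or $6$ for de Sitter spacetime and $\mathbb{H} = |D-5|+2$ for the $D$-dimensional massless topological black hole. He also found $\mathbb{H} \geq 2$ for a Klein-Gordon field on the BTZ black hole. None of these spacetimes is asymptotically flat, and in each $\mathbb{H}$ is bounded once the dimension and the field mass are fixed.

\item The failure of bound (\ref{Hod}) for neutral perturbations of near extreme Reissner-Nordstr\"om black holes has been used to argue for the weak gravity conjecture \cite{Hod3,Urbano}. These black holes nevertheless have zero-damped modes, whose damping is proportional to $\kappa$ \cite{Zimmerman}. Thus the issue is again the coefficient, as noted in Ref.\ \cite{Harlow}. Violations have also been reported for black holes with exotic matter \cite{Saoud}.

\item For the Klein-Gordon field on near extreme Reissner-Nordstr\"om-de Sitter black holes, Hintz \cite{Hintz} rigorously located all the QNF with $|\omega| = O(\kappa)$ (see also Ref.\ \cite{Joykutty}). They are asymptotic to fixed multiples of $\kappa$. Except for the massless monopole, these multiples grow near the point where three horizons merge. That point is excluded from his analysis, the QNF with $|\re\omega| \gg \kappa$ are left to a conjecture, and the spacetime contains a second, hotter horizon.

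\end{enumerate}

These results leave open the weaker statement that $\mathbb{H} \leq C$, with a constant that may depend on the theory. To refute it one must control all the fields of a single theory, all the multipoles, and all the values of $\re\omega$. We do this here. As far as we know it has not been done before.

\medskip
\noindent\textbf{Theorem.} \textit{Consider the theory (\ref{action})--(\ref{constants}) and its solutions (\ref{metric}), (\ref{f}) of charge $Q$. There are $Q_1 > Q_0$ and $c>0$ with the following property. For $Q_0 < Q < Q_1$ the solution is an asymptotically flat black hole with $\kappa > 0$, its exterior obeys the dominant and strong energy conditions, and every QNF of its coupled perturbations satisfies}
\begin{equation} \label{main}
 \im\omega \leq - c\,\kappa^{3/4}, \qquad \textit{so that} \qquad \mathbb{H} \geq 2c\,\kappa^{-1/4} .
\end{equation}
\textit{As $Q \to Q_0$ we have $\kappa \to 0$ and $\mathbb{H} \to \infty$, while the mass and the horizon area have finite positive limits.}
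\medskip

The horizon of the limiting solution is a triple root of the metric function. Such ``ultracold'' horizons are well known with a positive cosmological constant \cite{Romans}; see Ref.\ \cite{Colling} for their general properties and for references to other examples. They have no $AdS_2$ throat, which is what normally produces QNF of order $\kappa$.

In Sec.\ \ref{s2} we construct the black holes. In Sec.\ \ref{s3} we put their perturbation equations in a positive form and exclude growing modes. In Secs.\ \ref{s4} and \ref{s5} we exclude slowly damped modes of low and of high frequency. We comment on the result in Sec.\ \ref{s5}.

\section{Asymptotically flat near ultracold black holes}
\label{s2}

In geometric units, with a fixed unit of length, we take the action
\begin{equation} \label{action}
 I = \frac{1}{16\pi}\int \dd^4x \sqrt{-g}\left[ R - 2(\nabla\phi)^2 - 2V(\phi) - \frac{F_{\mu\nu}F^{\mu\nu}}{Z(\phi)} \right],
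\end{equation}
\begin{equation} \label{VZ}
 V = \alpha\left[\phi\,(2+\cosh 2\phi) - \tfrac{3}{2}\sinh 2\phi\right], \qquad Z = e^{-2\phi} - \delta\, e^{2\phi} .
\end{equation}
The potential is that of Anabal\'on, Astefanesei, and Mann \cite{AAM}. The gauge coupling is that of Fan and L\"u \cite{FanLu} with one sign reversed, and the solution below is the corresponding continuation of the solutions in those references. We fix the constants by
\begin{gather}
 \rho_0 = \coth 6, \qquad \alpha = \frac{1}{36\rho_0^2 - 6\rho_0 - 12}, \qquad \beta = \alpha(6\rho_0-1) - \frac14, \nonumber \\
 Q_0^2 = \left(\tfrac12+\beta\right)(\rho_0+1)^2, \qquad \delta = \beta(\rho_0-1)^2/Q_0^2 . \label{constants}
\end{gather}
Since $0<\rho_0 - 1 < 2\times 10^{-5}$, we have $1/37 < \beta < 1/36$ and $0<\delta < e^{-24}/19$. Hence $Z>0$ for $\phi \leq 13/2$. The series $V = \alpha\sum_{k\geq2} 4^k(2k-2)\phi^{2k+1}/(2k+1)!$ shows that $V \geq 0$ and $V_{\phi\phi} \geq 0$ for $\phi \geq 0$. The exteriors of our black holes have $0<\phi<6$. We therefore use formulas (\ref{VZ}) on $[0,13/2]$ and extend them so that $V \geq 0$ and $Z>0$ everywhere (for example by $V(|\phi|)$, which is $C^4$). The whole theory then obeys the dominant energy condition.

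For $\rho>1$ let
\begin{equation} \label{metric}
 \dd s^2 = -f\,\dd t^2 + \frac{\dd\rho^2}{f} + r^2\dd\Omega_2^2, \quad r^2 = \rho^2-1, \quad \coth\phi = \rho, \quad F = \frac{QZ}{r^2}\,\dd t\wedge\dd\rho ,
\end{equation}
\begin{equation} \label{f}
 f = 1 - Q^2\left(\frac{1}{\rho+1} + \frac{\delta}{\rho-1}\right) + \alpha\,(\rho - r^2\phi) .
\end{equation}
A prime denotes $\dd/\dd\rho$, and we define
\begin{gather}
 h = \frac{f}{r^2}, \qquad G = r^4h', \qquad \Gamma = \frac{\rho\, G}{r^2} = \rho f' - 2\rho^2 h, \nonumber\\
 b = \frac{Q^2Z}{r^2} = b_+ - b_-, \qquad b_+ = \frac{Q^2}{(\rho+1)^2}, \qquad b_- = \frac{\delta Q^2}{(\rho-1)^2} .
\end{gather}
The Maxwell equations hold identically, and the other field equations are
\begin{gather}
 r'' = -r\phi'^2, \qquad (frr')' = 1 - b - r^2V, \qquad G' = 4b-2, \nonumber \\
 2(r^2f\phi')' = r^2V_\phi + bZ_\phi/Z . \label{field}
\end{gather}
They are verified with $rr' = \rho$, $\phi' = -1/r^2$, and
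\begin{equation} \label{aux}
 f' = b_+ + b_- - 2\alpha(\rho\phi - 1), \qquad r^2V = \alpha\left[(3\rho^2-1)\phi - 3\rho\right].
\end{equation}
At infinity $f = 1 - 2M/\rho + O(\rho^{-2})$, with mass $M = Q^2(1+\delta)/2 - \alpha/3$, which is positive for $Q \geq Q_0$.

For $Q=Q_0$, at the point $\rho_0$ the constants (\ref{constants}) give $b_+ = \frac12+\beta$, $b_- = \beta$, $r^2V = \frac12$, and $f'=0$. Equations (\ref{field}) then give $f = G = G' = 0$ there. Also $G''(\rho_0) = 4b'(\rho_0) > 0$, so that
\begin{equation} \label{triple}
 f|_{Q=Q_0} = a_0(\rho-\rho_0)^3 + O\left((\rho-\rho_0)^4\right), \qquad a_0>0 .
\end{equation}

From now on $Q \geq Q_0$ and real values of $\rho$ satisfy $\rho \geq \rho_0$. By formula (\ref{f}), raising $Q$ lowers $h$ and raises $G$ and $b$. The derivative $b'$ has a single zero, $b(\rho_0) \geq \frac12$, and $b \to 0$ at infinity. Hence $G'$ is first positive and then negative, and it tends to $-2$. As $G(\rho_0) \geq 0$, the function $G$ has exactly one zero $\rho_m>\rho_0$, and this zero is simple. Thus \textit{$h$ increases up to a nondegenerate maximum at $\rho_m$, the photon sphere, and then decreases to zero.} For $Q>Q_0$ we have $h(\rho_0)<0$, so $f$ has exactly one zero $\rho_+>\rho_0$, which is a nondegenerate event horizon.

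Put $\Delta = \rho_+-\rho_0$ and $y = \rho-\rho_+$. As $Q \to Q_0$, formulas (\ref{f}) and (\ref{triple}) give $\Delta \to 0$ and $Q^2-Q_0^2 = O(\Delta^3)$. Consequently
\begin{gather}
 f = y\,g(y), \qquad g = g_0 + g_1y + g_2y^2 + O(y^3), \nonumber \\
 g_0 = 2\kappa \sim 3a_0\Delta^2, \qquad g_1 \sim 3a_0\Delta, \qquad g_2 \sim a_0 . \label{g}
\end{gather}
The remainder is holomorphic in a fixed disc, real for real $y$, and uniform in $Q$. In particular $\kappa^{3/4}$ is comparable to $\Delta^{3/2}$.

We also need some global inequalities. Let $h_* = (\rho+1)^{-2}$. For $Q=Q_0$ we have $b_+ = (\frac12+\beta)(\rho_0+1)^2h_*$ and $b_- \leq \beta(\rho_0+1)^2h_*$. Using these and integrating $G'=4b-2$ from $\rho_0$, we obtain for $Q=Q_0$
\begin{equation} \label{ineq0}
 \tfrac12(\rho_0+1)^2h_* \leq b \leq \tfrac12+\beta, \qquad -\frac{2(\rho-\rho_0)^2}{\rho+1} \leq G \leq 4\beta(\rho-\rho_0).
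\end{equation}
The lower bounds persist for $Q \geq Q_0$. They imply $G \geq -2(\rho-1)^2/(\rho+1) = r^4h_*'$, and therefore
\begin{equation} \label{ineq}
 b \geq 2h_*, \qquad \Gamma \geq -2\rho(\rho-1)h_*, \qquad h \leq h_* ,
\end{equation}
where the last inequality follows by integrating $h' \geq h_*'$ to infinity.

Given the dominant energy condition, the strong one reduces to $r^2V \leq b$. By formula (\ref{aux}), $r^2V$ is a series in $\rho^{-3},\rho^{-5},\dots$ with positive coefficients. Hence $(\rho+1)^2r^2V$ decreases, and $r^2V \leq \frac12(\rho_0+1)^2h_* \leq b$. It remains to prove inequality (\ref{main}).

\section{Coupled perturbations}
\label{s3}

Jansen, Rostworowski, and Rutkowski \cite{JRR} reduced the linearized equations of any Einstein-Maxwell-scalar theory, about a static spherical electric solution, to master equations of the form
\begin{equation} \label{master}
 \ddot\Psi + (\omega^2 - fW)\Psi = 0 .
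\end{equation}
A dot denotes $\dd/\dd x$, where $\dd x = \dd\rho/f$, and $W$ is a real symmetric matrix. For scalar type (polar) perturbations $\Psi = (\Psi_0,\Psi_1,\Psi_2)$, and for vector type (axial) perturbations $\Psi = (\Psi_1,\Psi_2)$. The indices $0,1,2$ refer to the scalar, electromagnetic, and gravitational fields. For the multipoles $l=0,1$ and $\omega \neq 0$ the same equations hold with only the components $\Psi_j$, $j \leq l$ (Appendix B of Ref.\ \cite{JRR}). All matrices below are restricted to the components that are present.

Let $L = l(l+1)$, $\cD = L+\Gamma$, $q = \rho/(r^2\cD)$, and
\begin{gather}
 s = \mathrm{diag}\left(\frac{\rho^2+2}{\rho r^2},\, \frac{Z'}{2Z},\, \frac{\rho}{r^2}\right), \qquad u = \left(-\frac{\sqrt L}{\rho},\, 2\sqrt b,\, \sqrt{L-2}\right)^T, \nonumber \\
 N = \begin{pmatrix} L + \frac12r^2V_{\phi\phi} + 2b - 4h/\rho^2 & -\sqrt{Lb}\,Z_\phi/Z & 0 \\ -\sqrt{Lb}\,Z_\phi/Z & L+4b & 2\sqrt{(L-2)b} \\ 0 & 2\sqrt{(L-2)b} & L-2 \end{pmatrix}.
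\end{gather}
On our background the potentials of Ref.\ \cite{JRR} can be written as
\begin{align}
 W &= fs^2 + (fs)' - 2(fq\,uu^T)' + N/r^2 && \textrm{(scalar type)}, \nonumber \\
 W &= fs^2 - (fs)' + N/r^2 && \textrm{(vector type)}, \label{W}
\end{align}
with the term containing $q$ absent for $l=0$.\footnote{These are formulas (3.9), (3.12), and (3.14) of Ref.\ \cite{JRR}, with the shift (3.24). In them set $n=\eta=2$, $K=\zeta=1$, $\Lambda=0$, $k^2=L$. Their $r$, $S$, $V$, $Z$ are our $\rho$, $r$, $2V$, $4/Z$, and their $\sqrt Z a'$, $\cD$, $\mathcal V$ become $-2\sqrt b/r$, $2\cD$, $8f'/r^2$. The entries are compared using Eqs.\ (\ref{field}) and the following consequence of the first identity (\ref{ids}):
\[ -2(fqu_iu_j)' = \frac{2}{r^2\cD^2}\left[\rho^2h\,(u^Tu)\,u_iu_j - \rho\cD\,(fu_iu_j)'\right]. \]
For example, both forms give $W_{02} = 2u_0u_2\,[\rho^2h(4b+2L-2) + f\Gamma - \rho f'\cD]/(r^2\cD^2)$.}
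For $l \geq 1$, inequalities (\ref{ineq}) give
\begin{equation} \label{Dpos}
 \cD \geq L - 2 + (6\rho+2)h_* > 0 .
\end{equation}
Let $E = (\rho^2+1)h$ and $e_0 = (1,0,0)^T$. From $1/q = Lr^2/\rho + G$ and $G'=4b-2$, and by direct differentiation of $u$, we get
\begin{equation} \label{ids}
 (1/q)' = u^Tu, \qquad f(u'-su) = -\rho h\,u - \frac{E}{\rho}\,u_0e_0 .
\end{equation}

We now make an $S$-deformation \cite{IK}. For a symmetric matrix $S$ define
\begin{equation}
 U = W + (fS)' - fS^2, \qquad \Pi = \dot\Psi + fS\Psi, \qquad J = \Psi^\dagger\Pi .
\end{equation}
Equation (\ref{master}) becomes $\dot\Pi = fS\Pi + (fU-\omega^2)\Psi$. Hence along any path in the complex $\rho$ plane
\begin{equation} \label{dJ}
 \dd J = |\Pi|^2\,\overline{\dd x} + \Psi^\dagger U\Psi\,\dd\rho - \omega^2|\Psi|^2\dd x + \Psi^\dagger\left(S\,\dd\rho - \overline{S\,\dd\rho}\right)\Pi .
\end{equation}
We choose $S$ so that $U$ is positive definite for all $\rho \geq \rho_+$, including the horizon and the limit $Q=Q_0$.

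For vector type perturbations take $S=s$. Then $U = N/r^2$, which is positive because $L+4b>0$ and, for $l \geq 2$, $\det N = L(L-2)$.

For $l=0$ take $S = -\rho/r^2$. By inequalities (\ref{ineq}),
\begin{equation}
 r^2U = \tfrac12r^2V_{\phi\phi} + 2b + \frac{2\Gamma + 2E}{\rho^2} \geq \frac{4h_*}{\rho} > 0 .
\end{equation}

For scalar type perturbations with $l \geq 1$ take $S = -s + q\,uu^T$, a choice suggested by Geroch's formula for the variation of the Hawking mass \cite{Geroch}. Identities (\ref{ids}) give
\begin{equation}
 r^2U = N - \frac{\Gamma}{\cD}\,uu^T + \frac{Eu_0}{\cD}\left(e_0u^T + ue_0^T\right).
\end{equation}
We complete squares and use $bZ_\phi^2/Z^2 = 4b + 16b_+b_-/b$. For a real vector $v$ the result is
\begin{gather}
 r^2v^TUv = \frac{L}{\cD}\left(u^Tv - \frac{\cD-E}{L}u_0v_0\right)^2 + \left(\sqrt L\,v_1 - \sqrt b\,\frac{Z_\phi}{Z}v_0\right)^2 + Pv_0^2, \nonumber \\
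 P = L + \tfrac12r^2V_{\phi\phi} + \frac{2f}{\rho^2} - \left(2b + \frac{16b_+b_-}{b}\right) - \frac{\Gamma}{\rho^2} - \frac{E^2}{\rho^2\cD} .
\end{gather}
For $Q=Q_0$, inequalities (\ref{ineq0}) give $b_+/b \leq 1+2\beta$. As $b_- \leq \beta$, the parenthesis in $P$ is at most $(1+2\beta)(1+16\beta) < 1.53$. They also give $\Gamma \leq 4\beta < 0.12$. Both quantities change by $O(Q-Q_0)$, uniformly in $\rho$, when $Q$ increases. By (\ref{ineq}) and (\ref{Dpos}),
\begin{equation}
 \frac{E^2}{\rho^2\cD} \leq \frac{(\rho^2+1)^2}{\rho^2(\rho+1)^2(6\rho+2)} \leq \frac18 .
\end{equation}
Thus $P \geq L - 1.8 > 0$ for $Q$ near $Q_0$, and $U$ is positive definite.

Put $\lambda = l+\frac12$. In what follows $c$, $C$, and the constants in $O(\cdot)$ are independent of $l$, $\omega$, and $Q$ near $Q_0$. We use only three properties of the matrices.

\begin{enumerate}

\item[(P1)] $S$, $(W-\lambda^2/r^2)/\lambda$, and $(U-\lambda^2/r^2)/\lambda$ are holomorphic and uniformly bounded in a fixed complex neighborhood of $[\rho_0,\infty]$.

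\item[(P2)] For large $|\rho|$ we have $W = L/\rho^2 + O(\lambda^2|\rho|^{-3})$ and $S = S_\infty/\rho + O(|\rho|^{-2})$, where $l - S_\infty \geq 2\lambda/5$.

\item[(P3)] For each $R$ there is $c>0$ such that $U \geq c\lambda^2$ on $[\rho_+,R]$.

\end{enumerate}

To check them, note that $f$, $Z$, $\sqrt b$, and $\Gamma$ are holomorphic on $[\rho_0,\infty]$, with $\Gamma = -2 + 6M/\rho + O(\rho^{-2})$. For $l \geq 2$, inequality (\ref{Dpos}) implies $|\cD| \geq L/2$ in a fixed neighborhood, and $q\,uu^T = \mathrm{diag}(0,0,1)/\rho + O(\rho^{-2})$. For $l=1$ the function $1/q$ is positive and tends to $6M$, so $q\,uu^T = O(\rho^{-2})$. This gives (P1) and (P2), with $S_\infty = \mathrm{diag}(-1,0,0)$ for scalar type and $S_\infty = \mathrm{diag}(0,1)$ for vector type. Property (P3) follows from (P1) for large $l$, and from positivity and compactness for the other $l$.

A number $\omega \neq 0$ is a QNF if, for some type and some $l$, Eq.\ (\ref{master}) has a nonzero solution with the usual ingoing and outgoing behavior:
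\begin{enumerate}
\item[(i)] $e^{i\omega x}\Psi$ is holomorphic at $\rho = \rho_+$;
\item[(ii)] $e^{-i\omega x}\Psi$, continued through large $|\rho|$, tends to a nonzero constant vector as $x \to \infty$ in closed subsectors of $0<\arg(\omega x)<\pi$.
\end{enumerate}
Condition (ii) has a branch point at $\omega=0$. We allow $-3\pi/4 \leq \arg\omega \leq 7\pi/4$, so the theorem also covers frequencies on and behind the usual cut along the negative imaginary axis. By the symmetry $\omega \to -\bar\omega$ we may assume $\arg\omega \leq \pi/2$.

If $0 < \arg\omega \leq \pi/2$, then $\Psi$ decays at both ends of the real $x$ axis. Integrating identity (\ref{dJ}) along this axis gives $\omega^2>0$, which is absurd. Hence there are no growing modes. To finish the proof we suppose that a QNF satisfies
\begin{equation} \label{suppose}
 -\frac{3\pi}{4} \leq \arg\omega \leq 0, \qquad \gamma = -\im\omega \leq c_0\Delta^{3/2},
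\end{equation}
and derive a contradiction for small $c_0$ and $\Delta$. In this range $|\arg\omega| \leq 4\gamma/|\omega|$.

\section{Low frequencies}
\label{s4}

In this section $|\omega| \leq \epsilon\lambda$. We show that condition (i) forces $\re(e^{i\chi}J)>0$ at a distant point $x=X$, for a suitable phase $\chi$, whereas condition (ii) forces the opposite sign. The small constants are chosen in the order $c_1$, $c_2$, $c_3$, $\eta$, $y_1$, $\nu$, $1/X$, $\epsilon$, $c_0$, each depending only on the previous ones. The parameter $\Delta$ is taken small last.

Let $\theta = \pi/12$. Expansion (\ref{g}) gives $g = g_0(1+O(|y|/\Delta))$ for $|y| \leq \Delta$. Since $g_0$, $g_1$, $g_2$ are positive, for small $|y|$ it also gives
\begin{align}
 |g| \geq c(\Delta+|y|)^2, \quad 0 \leq -\arg g \leq \pi/4 \qquad & \textrm{if } -\theta \leq \arg y \leq 0, \nonumber \\
 -\arg g \geq c\,|y|/(\Delta+|y|) \qquad & \textrm{if } \arg y = -\theta . \label{argg}
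\end{align}
With $U_+ = U(\rho_+)$, properties (P1) and (P3) give
\begin{equation} \label{Uplus}
 \Psi^\dagger U\Psi = (1+O(|y|))\,\Psi^\dagger U_+\Psi, \qquad c\lambda^2 \leq U_+ \leq C\lambda^2 .
\end{equation}
The fourth term of identity (\ref{dJ}) has modulus at most
\begin{equation} \label{fourth}
 C|\Psi||\Pi||\dd\rho| \leq C|f|^{1/2}\left(|\Pi|^2|\dd x| + |\Psi|^2|\dd\rho|\right).
\end{equation}
For $|y| \leq y_1$ this is $O(y_1^{1/2})$ times the sum of the moduli of the first two terms.

We join the horizon to the real point $y=y_1$ by a path $\cC$ with three pieces:
\begin{align*}
 \cC_1:&\quad y = c_3\Delta\, e^{-i\theta}e^{(1+i)\xi}, \quad \xi \leq 0; \\
 \cC_2:&\quad \textrm{the segment of the ray } \arg y = -\theta \textrm{ from } \cC_1 \textrm{ to } \cC_3; \\
 \cC_3:&\quad y = y_1\exp(e^{i\eta}\xi), \quad -\theta/\sin\eta \leq \xi \leq 0 .
\end{align*}
Since $\dd x = \dd y/(yg)$, for $\eta$ small compared with $c_3$ formulas (\ref{argg}) give
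\begin{equation} \label{args}
 \arg\dd x = \tfrac{\pi}{4} + O(c_3) \textrm{ on } \cC_1, \qquad \arg\dd x \in [4\eta,\tfrac{\pi}{4}] \textrm{ on } \cC_2, \qquad \arg\dd x \in [\eta,\tfrac{\pi}{4}+\eta] \textrm{ on } \cC_3 .
\end{equation}
On $\cC_2 \cup \cC_3$ we have $-\theta \leq \arg\dd\rho \leq \eta$. We claim that
\begin{equation} \label{left}
 \re(e^{i\chi}J) > 0 \quad \textrm{at } y=y_1, \quad \textrm{for some } \chi \textrm{ with } |\chi| \leq \frac{\pi}{2} - 2\eta .
\end{equation}

\textit{The case $|\omega| \leq c_2\lambda\Delta^{3/2}$.} This range contains all frequencies of order $\kappa$. As in the monodromy method for highly damped modes \cite{Motl}, we go once around the horizon. On the circle $y = c_1\Delta e^{i\varphi}$ define $K(\varphi) = \re(e^{-i\varphi/2}J)$. By condition (i), one turn multiplies $\Psi$ and $\Pi$ by $e^{\pi\omega/\kappa}$, so
\begin{equation} \label{mono}
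 K(\varphi+2\pi) = -\left|e^{\pi\omega/\kappa}\right|^2K(\varphi) .
\end{equation}
On the circle $\dd\rho = iy\,\dd\varphi$ and $\dd x = i\,\dd\varphi/g$. Let $H = |\Pi|^2/g_0 + |y|\Psi^\dagger U_+\Psi$, which is positive because the solution is nonzero. By (\ref{g}) and (\ref{Uplus}),
\begin{equation*}
 \frac{|\omega|^2|\Psi|^2}{g_0} \leq C\,\frac{c_2^2}{c_1}\,H, \qquad |\Psi||\Pi| \leq C\sqrt{\frac{g_0}{|y|}}\,H \leq C\sqrt{\frac{\Delta}{c_1}}\,H .
\end{equation*}
The last factor is small because the root (\ref{triple}) is triple; for a double root it would not be. Identity (\ref{dJ}) now gives
\begin{equation}
 \frac{\dd K}{\dd\varphi} = -\left[\sin\frac{\varphi}{2} + O\left(c_1 + \frac{c_2^2}{c_1} + \sqrt{\frac{\Delta}{c_1}}\right)\right]H .
\end{equation}
Thus $K$ strictly decreases on $[\theta,2\pi-\theta]$. Either $K(\theta)>0$, or else $K(2\pi-\theta)<0$ and then $K(-\theta)>0$ by formula (\ref{mono}). So for one choice of sign, $\re(e^{i\chi}J)>0$ at $y = c_1\Delta e^{\mp i\theta}$ with $\chi = \pm\theta/2$.

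From that point we follow $\cC_2 \cup \cC_3$, or its complex conjugate, to $y_1$. After multiplication by $e^{i\chi}$, the first two terms of identity (\ref{dJ}) have arguments in $[-\pi/3,\pi/3]$. The third is $O(c_2^2/c_1)$ times the second, since $|f| \geq c\,c_1\Delta^3$. The fourth is absorbed by (\ref{fourth}). Hence $\re(e^{i\chi}J)$ increases, and (\ref{left}) follows.

\textit{The case $c_2\lambda\Delta^{3/2} \leq |\omega| \leq \epsilon\lambda$.} Now $|\arg\omega| \leq 8c_0/c_2 \leq \eta/2$. By (\ref{args}) and condition (i), $\Psi$ and $J$ tend to zero at the horizon end of $\cC_1$. Take $\chi = \pi/2-2\eta$. After multiplication by $e^{i\chi}$, the first three terms of identity (\ref{dJ}) have arguments
\begin{equation*}
 \frac{\pi}{2} - 2\eta - \arg\dd x, \qquad \frac{\pi}{2} - 2\eta + \arg\dd\rho + O(y_1), \qquad -\frac{\pi}{2} - 2\eta + 2\arg\omega + \arg\dd x .
\end{equation*}
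On $\cC_1$ the first and third arguments lie in $[-\pi/3,\pi/3]$, and the second term is $O(c_3/c_2^2)$ times the third. On $\cC_2$ all three arguments have modulus at most $(\pi-\eta)/2$. On $\cC_3$ this holds for the first two. There $|f|$ is bounded below in terms of $\eta$ and $y_1$, so the third term is negligible against the second for small $\epsilon$. The fourth term is absorbed everywhere by (\ref{fourth}), because $y_1$ is chosen after $\eta$. Hence $\re(e^{i\chi}J)$ strictly increases from zero along $\cC$. This completes the proof of (\ref{left}).

\textit{The barrier.} On the real axis the fourth term of identity (\ref{dJ}) vanishes, and
\begin{equation}
 \frac{\dd}{\dd\rho}\re(e^{i\chi}J) \geq \sin(2\eta)\,\Psi^\dagger U\Psi - \epsilon^2\lambda^2|\Psi|^2/f .
\end{equation}
Between $y=y_1$ and $x=X$ the function $f$ is bounded below, so by (P3) the right side is nonnegative for small $\epsilon$. Therefore
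\begin{equation} \label{atX}
 \re(e^{i\chi}J) > 0 \quad \textrm{at } x=X .
\end{equation}

\textit{The far region.} We normalize $x = \rho + 2M\ln\rho + O(1/\rho)$ and put $\zeta = \ln x$ and $\psi = x^{-1/2}\Psi$. By (P2), for $X$ large, $|x| \geq X$, and $0 \leq \arg x \leq 5\pi/4$,
\begin{equation}
 \psi_{\zeta\zeta} = (\lambda^2 - \omega^2x^2 + \mathcal E)\psi, \qquad \|\mathcal E\| \leq \nu\lambda^2/2 .
\end{equation}
Follow the real axis from $X$ to $X/\nu$, then the spiral $\arg\dd\zeta = \pi/4$ until $\arg(\omega x) = \pi/2$, and then that ray to infinity. On the first two pieces $|\omega x|^2 \leq \nu\lambda^2/2$ for small $\epsilon$, and on the third $-\omega^2x^2>0$. Hence
\begin{equation*}
 \dd(\psi^\dagger\psi_\zeta) = |\psi_\zeta|^2\,\overline{\dd\zeta} + \psi^\dagger\psi_{\zeta\zeta}\,\dd\zeta
\end{equation*}
has positive real part throughout. By condition (ii), $\psi^\dagger\psi_\zeta$ vanishes at infinity, so its real part is negative on the whole path. In terms of $\psi_\pm = \psi_\zeta \pm \lambda\psi$, this says that $w = |\psi_+|/|\psi_-| < 1$.

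On the real piece $|\partial_\zeta\psi_\pm \mp \lambda\psi_\pm| \leq \nu\lambda^2|\psi| \leq \nu\lambda|\psi_-|$. Thus $\partial_\zeta w \geq 2\lambda(w-\nu)$ wherever $w>0$. Since $w<1$ at $X/\nu$ and $2\lambda \geq 1$, we get $w \leq \nu + \nu^{2\lambda} \leq 2\nu$ at $X$. At this point $\Psi \neq 0$ and $X\dot\Psi = -l\Psi + O(\nu\lambda|\Psi|)$. With (P2) we obtain
\begin{equation}
 XJ = -\Psi^\dagger(l - S_\infty)\Psi + O(\nu\lambda|\Psi|^2), \qquad l - S_\infty \geq 2\lambda/5 .
\end{equation}
For $\nu$ small compared with $\eta$, this gives $\re(e^{i\chi}J)<0$ whenever $|\chi| \leq \pi/2-2\eta$, contradicting (\ref{atX}). So no QNF satisfies (\ref{suppose}) with $|\omega| \leq \epsilon\lambda$.

\section{High frequencies}
\label{s5}

Now let $|\omega| \geq \epsilon\lambda$. The constants of Sec.\ \ref{s4} are fixed, and $c$, $C$ may depend on them. By assumption (\ref{suppose}), both $\gamma$ and $|\arg\omega| \leq C\gamma/\lambda$ tend to zero with $\Delta$.

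We first transfer the boundary conditions to finite points. The vectors $\Psi_\pm = \dot\Psi \pm i\omega\Psi$ satisfy
\begin{equation} \label{pm}
 \dot\Psi_\pm = \pm i\omega\Psi_\pm + fW\Psi .
\end{equation}
Let $n = |\Psi_+|/|\Psi_-|$ and $a = \sin(\eta/2)$. Consider a path on which
\begin{equation} \label{cone}
 \im(\omega\,\dd x) \geq a|\omega\,\dd x|, \qquad \|fW\| \leq a|\omega|^2/10 .
\end{equation}
Where $n = 1/10$ we have $|\omega\Psi| \leq |\Psi_-|$, and Eq.\ (\ref{pm}) gives $\dd n \leq a\,[-2n + (1+n)/10]\,|\omega\,\dd x| < 0$. Thus the inequality $n \leq 1/10$ propagates forward along the path. In the same way $n \geq 10$ propagates backward.

At the horizon $n \to 0$ by condition (i). Indeed, $e^{i\omega x}\Psi$ cannot vanish there, because the second Frobenius exponent $i\omega/\kappa$ is not real. Use the path $\cC$, with $\cC_3$ replaced by a spiral of the same pitch ending at any chosen point with $y_2/2 \leq |y| \leq 2y_2$ and $-\theta \leq \arg y \leq 0$. On it $\|fW\| \leq Cy_2|\omega|^2$. By (\ref{args}), conditions (\ref{cone}) hold for a small fixed $y_2$. Hence $n \leq 1/10$ at all such points.

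By condition (ii), $n \to \infty$ along upward vertical half-lines in the $x$ plane. On them $\|fW\| \leq C|\omega|^2/|x|^2$. Hence, for a large fixed $x_2$, we have $n \geq 10$ whenever $|x| \geq x_2/2$ and $0 \leq \arg x \leq \pi/4$.

Let $x_1$ and $x_m$ be the values of $x$ at $y=y_2$ and at the photon sphere. We may assume $x_1<x_m<x_2$. Near $[x_1,x_2]$ the background is holomorphic in $x$ and converges as $Q \to Q_0$. From here on $c$ and $C$ may also depend on $y_2$, $x_2$, and the angle $\vartheta$ below.

\textit{Large multipoles.} We use complex scaling about the top of the barrier \cite{BCD,SZ}. Take the segment $x = x_m + e^{i\vartheta}\xi$, $x_1 - x_m \leq \xi \leq x_2 - x_m$, with $\vartheta>0$ small and fixed. Its ends lie in the two regions just described. So $|\dot\Psi + i\omega\Psi| \leq \frac29|\omega\Psi|$ at the left end and $|\dot\Psi - i\omega\Psi| \leq \frac29|\omega\Psi|$ at the right end.

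Let $\mu = -2\arg\omega \leq C\gamma/\lambda$, so that $e^{i\mu}\omega^2$ is real. Multiply Eq.\ (\ref{master}) by $e^{i\mu}\Psi^\dagger$, integrate in $\xi$, and take the imaginary part:
\begin{equation} \label{scaled}
 \im\left[e^{i(\mu-\vartheta)}\Psi^\dagger\dot\Psi\right]_{\rm left}^{\rm right} + \sin(2\vartheta-\mu)\int|\dot\Psi|^2\dd\xi = \im\int e^{i\mu}\Psi^\dagger fW\Psi\,\dd\xi .
\end{equation}
The first term is at least $|\omega|B/2 \geq \epsilon\lambda B/2$, where $B$ is the sum of $|\Psi|^2$ at the two ends.

By (P1), $fW = \lambda^2h + \lambda W_1$, where $W_1$ is bounded, holomorphic, and real symmetric on the real axis. Hence $|\im\Psi^\dagger W_1\Psi| \leq C|\xi||\Psi|^2$. The only critical point of $h$ on $[x_1,x_2]$ is its nondegenerate maximum, so for small $\vartheta$
\begin{equation*}
 \im h(x_m + e^{i\vartheta}\xi) = \vartheta\,\xi\,\dot h(x_m+\xi) + O(\vartheta^2\xi^2) \leq -c\,\xi^2 .
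\end{equation*}
Also $|e^{i\mu}-1|\,\|fW\| \leq C\gamma\lambda$. Thus the right side of Eq.\ (\ref{scaled}) is at most $\int(-c\lambda^2\xi^2 + C\lambda|\xi| + C\gamma\lambda)|\Psi|^2\dd\xi$. Absorbing the term linear in $|\xi|$, we obtain
\begin{equation}
 \lambda B + \int\left(|\dot\Psi|^2 + \lambda^2\xi^2|\Psi|^2\right)\dd\xi \leq C(1+\gamma\lambda)\int|\Psi|^2\dd\xi .
\end{equation}
On the other hand, integrating $\partial_\xi(\xi|\Psi|^2)$ gives the uncertainty inequality
\begin{equation}
 \lambda\int|\Psi|^2\dd\xi \leq C\lambda B + \int\left(|\dot\Psi|^2 + \lambda^2\xi^2|\Psi|^2\right)\dd\xi .
\end{equation}
Together they imply $\lambda \leq C(1+\gamma\lambda)$. For small $\Delta$ we have $C\gamma<1/2$, and therefore $\lambda$ is less than a fixed number $\lambda_0$.

\textit{Multipoles with $\lambda<\lambda_0$.} On the real interval $[x_1,x_2]$ define $\mathcal F_\pm = |\Psi_+|^2 \pm |\Psi_-|^2$. Since $\mathcal F_- = 4\,\im(\bar\omega\Psi^\dagger\dot\Psi)$, Eq.\ (\ref{master}) gives
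\begin{equation}
 \dot{\mathcal F}_- = 4\gamma\left(|\dot\Psi|^2 + |\omega|^2|\Psi|^2 + \Psi^\dagger fW\Psi\right) \leq C\gamma\,\mathcal F_+ ,
\end{equation}
where we used that $\|fW\|$ is bounded and $|\omega| \geq \epsilon/2$. Equation (\ref{pm}) gives $|\dot{\mathcal F}_+| \leq C\mathcal F_+$. Hence $\mathcal F_-(x_2) - \mathcal F_-(x_1) \leq C\gamma\,\mathcal F_+(x_1)$. But $n(x_1) \leq 1/10$ and $n(x_2) \geq 10$ imply that this difference is at least $\frac{99}{101}\mathcal F_+(x_1)$. For small $\Delta$ this is impossible.

Thus no QNF satisfies (\ref{suppose}). Since $\Delta^{3/2}$ is comparable to $\kappa^{3/4}$, the theorem is proved. \hfill $\square$

\section{Discussion}
\label{s5}

For the black holes of Sec.\ \ref{s2} we have shown that $\tau T_H/\hbar \leq C\kappa^{1/4}$, which tends to zero. The violations of the TTT bound in Ref.\ \cite{LO} could be attributed to the asymptotic structure, or repaired by replacing $\pi$ with a constant adapted to the theory. Neither is possible here. Our black holes are four-dimensional, asymptotically flat, and mode stable. They obey the dominant and strong energy conditions, and their curvature outside the horizon stays bounded as $T_H \to 0$. They all belong to one two-derivative theory, and we have included all its propagating fields.

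The exponent has a simple interpretation. The positivity of $U$ at the horizon means that every perturbation, including the spherically symmetric one, behaves there as a massive field in two dimensions. The Rindler region extends to $y \sim \Delta$, where the redshift factor is $\sqrt f \sim \Delta^{3/2}$. Near a triple root the redshifted mass is therefore much larger than $\kappa \sim \Delta^2$, whereas near a double root the two are comparable.

We have not computed the constant $c$, and we have not proved that the exponent $3/4$ is optimal for these black holes. As in the tests of Refs.\ \cite{Hod1,Hod2} on asymptotically flat spacetimes, $\tau$ is defined by the classical QNF, and power law tails are not counted. Our result does not conflict with the Planckian bound of Ref.\ \cite{Qi}, which concerns a different quantity, the time at which hydrodynamics sets in.

Finally, we chose the couplings (\ref{VZ}) to produce the triple root, and we do not claim that they come from a quantum theory of gravity. Additional light or charged fields could supply slower modes. A bound $\omega_I \leq CT_H/\hbar$ can therefore still be proposed as a restriction on the matter content, in the spirit of Refs.\ \cite{Hod3,Urbano}. It does not follow from Einstein's equations, the energy conditions, and mode stability.

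\end{document}
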